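\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ext}{\mathsf e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{A Counterexample to the Nonlinear\\ K\"onig--Retherford--Tomczak-Jaegermann Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lipschitz extension from metric spaces of Markov type $p$ into $n$-dimensional normed spaces.
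Naor and Rabani (2017) conjectured that the loss is $O(n^{1/p-1/q})$ when the target has metric Markov cotype $q$, as in the linear theorem of K\"onig, Retherford and Tomczak-Jaegermann (1980).
We disprove this conjecture.
We construct a subset of $\ell_1$ that has Markov type $p$ for every $p<2$, and from which extension into $\ell_2^n$ loses a factor of $\Omega(\sqrt n)$.
This is the largest loss possible for any metric space.
Moreover, all snowflakes of our space embed into Hilbert space, and it satisfies the Markov type~$2$ inequality up to any prescribed unbounded function of time.
The space is a nested union of nearly Euclidean cells.
\end{abstract}

\section{Introduction}

We ask which geometric properties of a metric space $X$ make it easier to extend Lipschitz maps into an $n$-dimensional normed space $Y$.
Let $\ext(X,Y)$ be the infimum of all $\lambda$ such that, for every $A\subseteq X$, every $1$-Lipschitz map $f:A\to Y$ has a $\lambda$-Lipschitz extension to $X$.
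With no assumption on $X$ we have
\begin{equation}\label{eq:trivial}
  \ext(X,Y)\le\sqrt n .
\end{equation}
Indeed, one can place $Y$ in $\ell_\infty$, extend each coordinate, and return to $Y$ by the projection of Kadec and Snobar~\cite{KS71}.
At the other extreme, Ball~\cite{Bal92} proved that $\ext(X,\ell_2^n)$ is bounded independently of $n$ when $X$ has Markov type~$2$.

For linear operators there is a scale of results between these extremes.
K\"onig, Retherford and Tomczak-Jaegermann~\cite{KRT80} showed that an operator from a subspace of a Banach space of type $p$ into an $n$-dimensional space of cotype $q$ extends with loss $O(n^{1/p-1/q})$.
Naor and Rabani~\cite[Section~1.2]{NR17} proposed the metric analogue as a strengthening of Ball's theorem.
Their conjecture says that for $1\le p\le q<\infty$,
\begin{equation}\label{eq:conj}
  \ext(X,Y)\le K\,n^{1/p-1/q},
\end{equation}
where $K$ depends only on $p$, $q$, and bounds on the Markov type $p$ constant of $X$ and the metric Markov cotype $q$ constant of $Y$.
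For Euclidean targets and $1<p<2$ the predicted loss is $n^{1/p-1/2}$.
This is attained by $X=\ell_p$~\cite{JL84}, and we are not aware of an earlier example with a larger loss.

\smallskip
We show that the conjecture is false.
For every $p<2$, the worst loss among spaces of Markov type $p$ is $\Theta(\sqrt n)$.
Thus the general bound \eqref{eq:trivial} remains tight until $p$ reaches $2$, where Ball's theorem brings the loss down to a constant.

Our starting point is the work of Chakarov, Mahabadi, Makarychev and Vakilian~\cite{CMMV26} on unions of Euclidean sets.
They embed a union by assigning separate coordinates to its pieces, and they show that the obstacle to a good embedding is a Lipschitz extension problem.
They also show that this obstacle does occur, by averaging an extension over the pieces until it becomes a linear projection.
We nest such unions inside one another at widely separated scales.
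A short random walk then sees only a constant obstacle, while an extension has to overcome the product of all of them.

\subsection{Model and Main Results}

\paragraph{Markov type.}
A \emph{reversible walk} in $(X,d)$ is a sequence $W_i=g(Z_i)$, where $(Z_i)_{i\ge0}$ is a stationary reversible Markov chain on a finite set and $g$ maps this set into $X$.
The space has \emph{Markov type $p$} with constant $M$ if every reversible walk satisfies
\[
  \E\, d(W_0,W_t)^p\le M^p\, t\; \E\, d(W_0,W_1)^p\qquad\text{for all }t\ge1 .
\]
We will not need the definition of metric Markov cotype.
We only use that, for each $q\ge2$, the metric Markov cotype $q$ constants of the spaces $\ell_2^n$ are bounded independently of $n$~\cite{Bal92,MN13}.

\paragraph{Snowflakes.}
For $0<\theta<1$, the \emph{$\theta$-snowflake} of $X$ is the metric space $(X,d^\theta)$.
Hilbert space has Markov type $2$ with constant $1$.
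Hence $X$ has Markov type $2\theta$ whenever its $\theta$-snowflake embeds into $\ell_2$ with finite distortion.

\medskip
Our main result gives a space that satisfies this stronger condition for all $\theta$ at once.

\begin{theorem}\label{thm:main}
Let $\psi:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded.
There is a countable subset $X$ of $\ell_1$ with the following properties.
\begin{enumerate}
  \item For every $\theta\in(0,1)$, the $\theta$-snowflake of $X$ embeds into $\ell_2$ with distortion bounded in terms of $\theta$ alone.
        In particular, $X$ has Markov type $p$ for every $p<2$.
  \item Every reversible walk in $X$ satisfies, for all $t\ge1$ and an absolute constant $C$,
        \[
          \E\, d(W_0,W_t)^2\le C\,\psi(t)\,t\;\E\, d(W_0,W_1)^2 .
        \]
  \item For every $n\ge2$ there are a set $A\subseteq X$ with $\log|A|=O(n\log n)$ and a $1$-Lipschitz map $f:A\to\ell_2^n$, such that every extension $F:X\to\ell_2^n$ of $f$ has $\Lip(F)\ge\sqrt n/50$.
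\end{enumerate}
\end{theorem}

Items 2 and 3 show that Ball's hypothesis has no slack.
If the factor $t$ in the definition of Markov type $2$ is replaced by $t\,\psi(t)$, however slowly $\psi$ grows, then nothing better than \eqref{eq:trivial} survives, up to an absolute constant.
Items 1 and 3 decide the conjecture for all $p<2\le q$.

\begin{corollary}\label{cor:conj}
Let $1\le p<2\le q<\infty$.
Then \eqref{eq:conj} holds for all $X$ and $Y$ if and only if $1/p-1/q\ge1/2$, that is, if and only if it follows from \eqref{eq:trivial}.
In particular, it fails for $q=2$ and every $p\in(1,2)$.
\end{corollary}

There is a similar consequence for finite domains.
Marcus and Pisier~\cite{MP84} proved that maps from $k$-point subsets of $\ell_p$, $1<p<2$, into $\ell_2$ extend with loss $O_p((\log k)^{1/p-1/2})$.
Markov type does not account for this bound.

\begin{corollary}\label{cor:finite}
Let $X$ be as in Theorem~\ref{thm:main}.
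For every large $k$, some $1$-Lipschitz map from at most $k$ points of $X$ into $\ell_2$ has Lipschitz constant $\Omega\bigl(\sqrt{\log k/\log\log k}\bigr)$ under every extension to $X$.
\end{corollary}

We make no claim about \eqref{eq:conj} in the range $2\le p<q$, or when $X$ is required to be a Banach space.
Naor and Rabani noted that their conjecture would answer a question of Johnson and Lindenstrauss~\cite{JL84} on $\ell_p$ and a question of Kalton~\cite{Kal04} on H\"older maps.
Our example does not contradict either special case.
It shows that the Markov type of the source is not enough to prove them.

\subsection{Technical Overview}

\paragraph{One level.}
Let $E$ be a subspace of $\ell_1^m$ on which $\norm{x}_1\approx\sqrt m\norm{x}_2$.
The map $x\mapsto\sqrt m\,x$ sends $E$ into Euclidean space with bounded Lipschitz constant.
A Hilbert--Schmidt estimate shows that every linear extension of this map sends some coordinate vector to a vector of length at least $\sqrt{\dim E}$.
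This is the obstruction we want.
However, $\ell_1^m$ contains large Hamming cubes, which rule out Markov type $p>1$ with a constant independent of $m$.

\paragraph{Nested unions of Euclidean cells.}
In Section~\ref{sec:space}, we remove the cubes and keep the obstruction.
We arrange the coordinates as the leaves of a tree with constant branching $B$, and we make two changes.
\begin{enumerate}
  \item A point carries a \emph{pointer} to one coordinate.
        Moving the pointer, or changing other coordinates, incurs a toll $R_j$, where $j$ is the height of the smallest subtree involved.
        The tolls grow rapidly with $j$.
  \item The coordinates in each subtree of height $j$ are confined to a neighborhood of a nearly Euclidean subspace $E_j$.
        The width of this neighborhood is much larger than $R_j$ and smaller than $R_{j+1}$.
\end{enumerate}
The first change splits the space, at each scale, into cells in which only one subtree varies.
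The second makes each cell Euclidean at that scale, up to a constant factor.
We choose the subspaces so that this factor does not deteriorate with $j$, which is why we obtain $\sqrt n$ rather than $n^{1/2-\varepsilon}$.

\paragraph{Snowflakes and Markov type.}
In Section~\ref{sec:type}, we embed each scale by giving every cell its own coordinates.
The map for one scale stretches pairs that are $i$ levels shorter by a factor of $O(B^{i/2})$.
Such pairs are shorter by a far larger factor.
As a result, snowflaking absorbs the stretch, and a short random walk may ignore these pairs.

\paragraph{From Lipschitz extension to projection.}
In Section~\ref{sec:lower}, we average the derivative of an extension separately for each position of the pointer.
This gives $m$ linear maps, each of which is controlled on only one coordinate vector.
Since the widths exceed the tolls, two maps whose pointers lie in a common subtree nearly agree on the subspace of the level below.
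We can therefore assemble them into a single map that is controlled on all coordinate vectors, and the one-level argument applies.

\subsection{Related Work}

\paragraph{Lower bounds through linearization.}
The passage from Lipschitz extensions to linear projections is due to Lindenstrauss~\cite{Lin64}.
Johnson and Lindenstrauss~\cite{JL84} made it quantitative for finite sets.
They proved that maps from $k$ points into $\ell_2$ always extend with loss $O(\sqrt{\log k})$, and that $\ell_1$ requires the loss appearing in Corollary~\ref{cor:finite}.
The one-level example above is of this classical kind and uses the subspaces of Kashin~\cite{Kas77}.
Makarychev and Makarychev~\cite{MM16b} applied linearization to vertex sparsifiers.
Our closest model is~\cite[Section~5]{CMMV26}, where the pieces are cosets of the cycle space of a graph.
We take from there the averaging over a large box in each piece, the assembly of the averages into one linear map, and the final Hilbert--Schmidt estimate.

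\paragraph{Markov type and unions.}
Ball's theorem is a metric version of the extension theorem of Maurey~\cite{Mau74}.
It was developed further in~\cite{NPSS06,MN13} and was recently shown to apply to the target $\ell_1$~\cite{OAI26}.
Ding, Lee and Peres~\cite{DLP13} proved that $X$ has Markov type $2$ if each scale is captured by a map into Hilbert space with a uniform Lipschitz constant.
Our single-scale maps miss this condition only on pairs far below the given scale.
Makarychev and Makarychev~\cite{MM16a} proved that a union of two Euclidean sets embeds into $\ell_2$ with constant distortion, and~\cite{CMMV26} treats $k$ sets.

\section{Nested Unions of Euclidean Cells}\label{sec:space}

This section defines finite spaces $X_L$, from which the space in Theorem~\ref{thm:main} will be assembled.

\subsection{Preliminaries}

\paragraph{Nested subspaces.}
For a subspace $E\subseteq\R^r$, let $E^B\subseteq\R^{Br}$ consist of the concatenations of $B$ vectors from $E$.
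We prove the following lemma in Appendix~\ref{app:subspaces}.

\begin{lemma}\label{lem:subspaces}
There are an integer $B\ge4$ and subspaces $E_j\subseteq\R^{B^j}$, $j\ge0$, such that $\dim E_j=2^j$, $E_{j+1}\subseteq E_j^B$, and
\[
  \norm{x}_1\ge\tfrac18B^{j/2}\norm{x}_2\qquad\text{for all }x\in E_j .
\]
\end{lemma}

\paragraph{Notation.}
We treat $B$ as an absolute constant and put $\kappa=18\sqrt B$.
Fix an integer $L\ge1$, and let
\[
  n=2^L,\qquad m=B^L,\qquad \Lambda\ge m^6 .
\]
The exact value of $\Lambda$ is chosen in Section~\ref{sec:proof}.
The \emph{tolls} are $R_0=0$ and $R_j=\Lambda^j$ for $1\le j\le L$.

For $0\le j\le L$, split $[m]$ into consecutive intervals of length $B^j$, called \emph{$j$-blocks}.
For $x\in\R^m$ and a block $I$, the vector $x_I\in\R^m$ agrees with $x$ on $I$ and vanishes elsewhere.
Let $V_j$ be the space of vectors whose restriction to every $j$-block lies in $E_j$, and let $P_j$ be the orthogonal projection onto $V_j$.
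Then
\[
  \R^m=V_0\supseteq V_1\supseteq\dots\supseteq V_L=E_L,
\]
and we set $V_{L+1}=\{0\}$.
If $x\in V_j$ and $I$ is a $j$-block, then $x_I\in V_j$.
Summing Lemma~\ref{lem:subspaces} over the $j$-blocks gives
\begin{equation}\label{eq:kashin}
  \norm{x}_1\ge\tfrac18B^{j/2}\sum_I\norm{x_I}_2\ge\tfrac18B^{j/2}\norm{x}_2\qquad(x\in V_j).
\end{equation}

\subsection{The metric}

For $1\le j\le L+1$, choose an orthonormal basis $\mathcal U_j$ of $V_{j-1}\cap V_j^\perp$, and let $\sigma_j=\Lambda^{j+1}/m^2$.
Together these bases form an orthonormal basis of $\R^m$.
Define the box
\[
  Q=\bigl\{x\in\R^m:\ |\ip{x}{u}|\le\sigma_j\text{ for all }1\le j\le L+1\text{ and }u\in\mathcal U_j\bigr\}.
\]
Let $\Omega$ be the set of points of $\Z^m$ at $\ell_\infty$-distance at most $1$ from $Q$, and let
\[
  X_L=[m]\times\Omega .
\]
We call $c$ the \emph{pointer} of the point $(c,z)$.

For $a=(c,z)$ and $a'=(c',z')$, let $h(a,a')$ be the least $j$ for which a single $j$-block contains $c$, $c'$ and the support of $z-z'$.
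Define
\begin{equation}\label{eq:metric}
  d(a,a')=\norm{z-z'}_1+R_{h(a,a')} .
\end{equation}
Note that $h(a,a')\le j$ exactly when $c$ and $c'$ lie in the same $j$-block and $z,z'$ agree outside it.
This is an equivalence relation, and we call its classes the \emph{$j$-cells}.

\begin{claim}\label{clm:l1}
The function $d$ is a metric, and $(X_L,d)$ is isometric to a subset of $\ell_1$.
\end{claim}

\begin{proof}
We have $R_{h(a,a')}=\sum_{j<L}(R_{j+1}-R_j)\,\mathbf 1[h(a,a')>j]$.
Each indicator is half the $\ell_1$-distance between standard basis vectors indexed by the $j$-cells of $a$ and $a'$.
Hence $d$ is a sum of $\ell_1$-pseudometrics.
If $d(a,a')=0$, then $z=z'$ and $h(a,a')=0$, so $a=a'$.
\end{proof}

\subsection{Every cell is nearly Euclidean}

\begin{lemma}\label{lem:cell}
Let $(c,z)$ and $(c',z')$ lie in the same $j$-cell, where $0\le j\le L$, and let $w=z-z'$. Then
\[
  \norm{w}_1\le B^{j/2}\norm{w}_2\le9\sqrt B\,\bigl(\norm{w}_1+R_j\bigr).
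\]
\end{lemma}

\begin{proof}
The vector $w$ has at most $B^j$ nonzero coordinates.
This gives the first inequality, and also the second when $j=0$.

Let $j\ge1$ and $w'=P_{j-1}w$.
If $j=1$, then $w'=w$.
If $j\ge2$, every $x\in Q$ satisfies $\norm{x-P_{j-1}x}_2\le\sqrt m\,\sigma_{j-1}$, and both $z$ and $z'$ are within Euclidean distance $\sqrt m$ of $Q$.
Therefore
\[
  \norm{w-w'}_2\le2\sqrt m\,(\sigma_{j-1}+1)\le4R_j\,m^{-3/2}\le R_j/\sqrt m .
\]
In both cases $\norm{w-w'}_1\le R_j$ and $B^{j/2}\norm{w-w'}_2\le R_j$.
Applying \eqref{eq:kashin} to $w'\in V_{j-1}$, we get
\[
  B^{j/2}\norm{w}_2\le8\sqrt B\,\norm{w'}_1+R_j\le8\sqrt B\,(\norm{w}_1+R_j)+R_j .\qedhere
\]
\end{proof}

\section{Snowflakes and Markov Type}\label{sec:type}

Here we prove the analogues of items 1 and 2 of Theorem~\ref{thm:main} for $X_L$, with constants that do not depend on $L$ or $\Lambda$.

For $s\ge0$, let $\lev(s)$ be the largest $j\in\{0,\dots,L\}$ with $R_j\le s$.
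Thus $s<\Lambda^{\lev(s)+1}$ unless $\lev(s)=L$.
When a pair $a=(c,z)$, $a'=(c',z')$ is fixed, we abbreviate
\[
  d=d(a,a'),\qquad h=h(a,a'),\qquad w=z-z',\qquad \nu=\lev(d).
\]
Since $R_h\le d$, we always have $h\le\nu$.

\subsection{Combining the cells of one level}

The Gaussian kernel is positive definite~\cite{Sch38}, so there is a map $\gamma:\R^m\to\ell_2$ with $\ip{\gamma(x)}{\gamma(y)}=\exp(-\norm{x-y}_2^2)$.
For $0\le j\le L$ and $s>0$, take the orthogonal sum of one copy of $\ell_2$ for each $j$-cell.
Let $\Phi_{j,s}(c,z)$ be the vector $s\,\gamma(B^{j/2}z/s)$, placed in the copy belonging to the $j$-cell of $(c,z)$.

\begin{lemma}\label{lem:phi}
The quantity $\Delta=\norm{\Phi_{j,s}(a)-\Phi_{j,s}(a')}$ has the following properties.
\begin{enumerate}
  \item $\Delta\le\sqrt2\,s$, with equality if $j<h$.
  \item If $j\ge h$, then $\Delta\ge\min\{s,\norm{w}_1\}$.
  \item If $j\ge\nu$, then $\Delta\le\sqrt2\,\kappa\,B^{(j-\nu)/2}\,d$.
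\end{enumerate}
\end{lemma}

\begin{proof}
If $j<h$, the two images are orthogonal vectors of length $s$.
If $j\ge h$, then $\Delta^2=2s^2\bigl(1-\exp(-B^j\norm{w}_2^2/s^2)\bigr)$.
Since $\frac12\min\{1,\xi\}\le1-e^{-\xi}\le\min\{1,\xi\}$ for $\xi\ge0$, this gives
\[
  \min\{s,B^{j/2}\norm{w}_2\}\le\Delta\le\sqrt2\min\{s,B^{j/2}\norm{w}_2\}.
\]
Item 1 follows, and so does item 2 by the first inequality of Lemma~\ref{lem:cell}.
For item 3, apply the second inequality of that lemma at level $\nu\ge h$.
As $\norm{w}_1\le d$ and $R_\nu\le d$, it gives $B^{\nu/2}\norm{w}_2\le\kappa d$.
\end{proof}

\subsection{Embedding the snowflakes}

We sum these maps over all scales, in the manner of Assouad~\cite{Ass83}.

\begin{lemma}\label{lem:snowflake}
For every $\theta\in(0,1)$, the $\theta$-snowflake of $X_L$ embeds into $\ell_2$ with distortion bounded in terms of $\theta$ alone.
\end{lemma}

\begin{proof}
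Fix $o\in X_L$, let $s$ range over the integer powers of $2$, and define
\[
  \Psi(a)=\bigoplus_s s^{\theta-1}\bigl(\Phi_{\lev(s),s}(a)-\Phi_{\lev(s),s}(o)\bigr).
\]
The upper bound below shows that the sum converges.
Fix distinct points $a,a'$.

For the lower bound, take the scale with $d/4<s\le d/2$.
If $\lev(s)<h$, we use item 1 of Lemma~\ref{lem:phi}.
Otherwise $R_h\le s\le d/2$, so $\norm{w}_1\ge d/2\ge s$, and we use item 2.
In both cases $\norm{\Psi(a)-\Psi(a')}\ge s^\theta\ge d^\theta/4$.

For the upper bound, we first show that every $s>d$ satisfies
\begin{equation}\label{eq:stretch}
  B^{\lev(s)-\nu}\le B^{1/(1-\theta)}\,(s/d)^{1-\theta}.
\end{equation}
This is clear if $L\le1/(1-\theta)$ or $\lev(s)=\nu$.
In the remaining case $B\le\Lambda^{1/L}\le\Lambda^{1-\theta}$.
Also $d<\Lambda^{\nu+1}$ and $s\ge\Lambda^{\lev(s)}$, so $\Lambda^{\lev(s)-\nu-1}\le s/d$.
Hence $B^{\lev(s)-\nu-1}\le(s/d)^{1-\theta}$, which implies \eqref{eq:stretch}.

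Now use item 1 of Lemma~\ref{lem:phi} for $s\le d$, and item 3 with \eqref{eq:stretch} for $s>d$:
\[
  \norm{\Psi(a)-\Psi(a')}^2\le2\sum_{s\le d}s^{2\theta}
  +2\kappa^2B^{1/(1-\theta)}\,d^{2\theta}\sum_{s>d}(s/d)^{\theta-1}.
\]
Both series are geometric, so the right side is $O_\theta(d^{2\theta})$.
\end{proof}

\subsection{Reversible walks}

We use the following standard estimate, whose proof is recalled in Appendix~\ref{app:walks}.

\begin{fact}\label{fact:walk}
Let $(W_i)$ be a reversible walk, and let $\omega$ be a function on pairs of points with values in a Hilbert space, such that $\omega(a,a')=-\omega(a',a)$. Then
\[
  \E\,\Bigl\lVert\sum_{i<t}\omega(W_i,W_{i+1})\Bigr\rVert^2\le t\;\E\,\norm{\omega(W_0,W_1)}^2 .
\]
\end{fact}

\begin{lemma}\label{lem:walk}
There is an absolute constant $C_0$ such that every reversible walk in $X_L$ satisfies
\[
  \E\, d(W_0,W_t)^2\le t\;\E\, d(W_0,W_1)^2\cdot
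  \begin{cases}
    C_0 & \text{if } t\le\Lambda/(6\kappa\sqrt m),\\
    C_0\,m & \text{for all } t .
  \end{cases}
\]
\end{lemma}

\begin{proof}
Let $s_j=\Lambda^{j+1}$ for $j<L$ and $s_L=\diam(X_L)$, and write $\Theta_j=\Phi_{j,s_j}$.
We claim that for all $a,a'$,
\begin{equation}\label{eq:witness}
  \text{some level $j$ has}\quad R_j\le d\quad\text{and}\quad\norm{\Theta_j(a)-\Theta_j(a')}\ge d/2 .
\end{equation}
If $\norm{w}_1\ge d/2$, take $j=\nu$ and use item 2 of Lemma~\ref{lem:phi}, noting that $d\le s_\nu$.
Otherwise $R_h>d/2$, so $h\ge1$.
Then take $j=h-1$ and use item 1, noting that $s_{h-1}=R_h$.

Items 1 and 3 of the same lemma give
\begin{equation}\label{eq:theta}
  \sum_{j<\nu}\norm{\Theta_j(a)-\Theta_j(a')}^2\le4d^2,\qquad
  \norm{\Theta_j(a)-\Theta_j(a')}^2\le2\kappa^2B^{j-\nu}d^2\quad(j\ge\nu).
\end{equation}
So $\Theta=\bigoplus_j\Theta_j$ satisfies $d^2/4\le\norm{\Theta(a)-\Theta(a')}^2\le5\kappa^2m\,d^2$.
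Fact~\ref{fact:walk} with $\omega(a,a')=\Theta(a')-\Theta(a)$ proves the bound for all $t$.

Now let $t\le\Lambda/(6\kappa\sqrt m)$.
We discard, at each level, the steps that are at least two levels shorter.
Define $\omega=\bigoplus_j\omega_j$ by
\[
  \omega_j(a,a')=
  \begin{cases}
    \Theta_j(a')-\Theta_j(a) & \text{if } j\le\nu+1,\\
    0 & \text{otherwise.}
  \end{cases}
\]
This function is antisymmetric, and \eqref{eq:theta} gives $\norm{\omega(a,a')}^2\le5\kappa^2B\,d^2$.
A step discarded at level $j$ has $\nu\le j-2$, and thus $d<R_j/\Lambda$.
By \eqref{eq:theta}, it changes $\Theta_j$ by at most $\kappa\sqrt{2m}\,R_j/\Lambda$.
Hence, for every $j$ and every trajectory,
\[
  \Bigl\lVert\Theta_j(W_t)-\Theta_j(W_0)-\sum_{i<t}\omega_j(W_i,W_{i+1})\Bigr\rVert
  \le t\kappa\sqrt{2m}\,R_j/\Lambda\le R_j/4 .
\]
Taking the level $j$ that \eqref{eq:witness} provides for the pair $W_0,W_t$, we obtain
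\[
  d(W_0,W_t)\le4\,\Bigl\lVert\sum_{i<t}\omega(W_i,W_{i+1})\Bigr\rVert .
\]
Fact~\ref{fact:walk} completes the proof, with $C_0=80\kappa^2B$.
\end{proof}

\section{Lower Bound on the Lipschitz Extension Constant}\label{sec:lower}

Throughout this section $V_L$ carries the Euclidean norm, so it is isometric to $\ell_2^n$.

\begin{theorem}\label{thm:lower}
There are a set $A\subseteq X_L$ with $|A|=(2m^3+1)^n$ and a $16$-Lipschitz map $f:A\to V_L$, such that every extension $F:X_L\to V_L$ of $f$ has $\Lip(F)\ge\sqrt n/2$.
\end{theorem}

\subsection{The map to be extended}

Let $\delta=\sigma_{L+1}/m^3$, so that $\delta\ge m\Lambda^{L+1}$.
Let $\mathcal N$ be the grid of vectors $\sum_{u\in\mathcal U_{L+1}}k_u\delta u$ with integer coefficients $|k_u|\le m^3$.
It is contained in $Q\cap V_L$.
Writing $\lfloor y\rfloor$ for coordinatewise rounding, define
\[
  A=\{(1,\lfloor y\rfloor):y\in\mathcal N\},\qquad f(1,\lfloor y\rfloor)=\sqrt m\,y .
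\]
Distinct $y,y'\in\mathcal N$ have $\norm{y-y'}_2\ge\delta\ge16\sqrt m$.
By \eqref{eq:kashin},
\[
  \norm{\lfloor y\rfloor-\lfloor y'\rfloor}_1\ge\tfrac18\sqrt m\,\norm{y-y'}_2-m\ge\tfrac1{16}\sqrt m\,\norm{y-y'}_2 .
\]
Therefore $f$ is well defined and $16$-Lipschitz, and $A$ has the stated size.

\subsection{From a Lipschitz extension to linear maps}

For a Lipschitz map $G:Q\to V_L$, let $\overline DG:\R^m\to V_L$ be the average of its derivative over $Q$.
Bounded maps have small average derivatives in the directions in which $Q$ is wide.

\begin{claim}\label{clm:box}
Suppose that $\norm{G(x)}_2\le\beta$ on $Q$, and let $1\le j\le L+1$. Then
\[
  \norm{(\overline DG)y}_2\le\frac{\sqrt m\,\beta}{\sigma_j}\,\norm{y}_2\qquad\text{for all }y\in V_{j-1}.
\]
\end{claim}

\begin{proof}
Let $u\in\mathcal U_i$ with $i\ge j$.
Lines parallel to $u$ cross $Q$ in segments of length $2\sigma_i$, and $G$ changes by at most $2\beta$ between their endpoints.
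Integrating along these lines gives $\norm{(\overline DG)u}_2\le\beta/\sigma_i\le\beta/\sigma_j$.
These vectors $u$ form an orthonormal basis of $V_{j-1}$ of size at most $m$, so the claim follows from Cauchy--Schwarz.
\end{proof}

Let $F:X_L\to V_L$ be an extension of $f$ with $\lambda=\Lip(F)\le\sqrt m$.
Every unit cube of $\Z^m$ that meets $Q$ has all its vertices in $\Omega$.
For each pointer $c\in[m]$, we interpolate $F(c,\cdot)$ multilinearly on these cubes.
This gives a Lipschitz map $G_c:Q\to V_L$, and we let $T_c=\overline DG_c$.
We write $e_c$ for the $c$-th standard basis vector of $\R^m$.

\begin{lemma}\label{lem:linear}
The linear maps $T_c$ have the following properties.
\begin{enumerate}
  \item $\norm{T_ce_c}_2\le\lambda$ for every $c$.
  \item If $c$ and $c'$ lie in the same $j$-block, $1\le j\le L$, then $\norm{T_cy-T_{c'}y}_2\le m^{-3}\norm{y}_2$ for all $y\in V_{j-1}$.
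  \item $\norm{T_1y-\sqrt m\,y}_2\le(3/m)\norm{y}_2$ for all $y\in V_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside a cube, the derivative of $G_c$ in direction $e_c$ is a convex combination of differences $F(c,z+e_c)-F(c,z)$.
The points $(c,z+e_c)$ and $(c,z)$ lie in the same $0$-cell, so their distance is $1$.
This proves item 1.

In item 2, we have $d((c,z),(c',z))\le R_j$ for all $z\in\Omega$.
Hence $\norm{G_c-G_{c'}}_2\le\lambda R_j$ on $Q$.
Apply Claim~\ref{clm:box} to $G_c-G_{c'}$, and observe that $\sqrt m\,\lambda R_j/\sigma_j\le m^3/\Lambda\le m^{-3}$.

For item 3, fix $x\in Q$ and choose $v\in\mathcal N$ with $\norm{P_Lx-v}_2\le\sqrt n\,\delta$.
Let $z$ be a vertex of a cube containing $x$.
Going from $z$ to $\lfloor v\rfloor$ through $x$, $P_Lx$ and $v$, and using $n\le m$, we get
\[
  d\bigl((1,z),(1,\lfloor v\rfloor)\bigr)\le R_L+m+m\sigma_L+m\delta+m\le2m\delta .
\]
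The value $G_1(x)$ is a convex combination of the corresponding vectors $F(1,z)$, and $F(1,\lfloor v\rfloor)=\sqrt m\,v$.
Thus
\[
  \norm{G_1(x)-\sqrt m\,P_Lx}_2\le2\lambda m\delta+m\delta\le3m^{3/2}\delta .
\]
Now apply Claim~\ref{clm:box} to $G_1-\sqrt m\,P_L$ with $j=L+1$.
The resulting factor is $3m^2\delta/\sigma_{L+1}=3/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let $F$ be an extension of $f$ and $\lambda=\Lip(F)$.
If $\lambda>\sqrt m$ there is nothing to prove, so we may use Lemma~\ref{lem:linear}.
Let $c(I)$ denote the first element of a block $I$.
For $0\le j\le L$, define a linear map $S_j:\R^m\to V_L$ by
\[
  S_jy=\sum_{I\text{ a $j$-block}}T_{c(I)}\,y_I .
\]
Then $S_L=T_1$, while $S_0e_c=T_ce_c$ for every $c$.

Let $y\in V_L$ and $1\le j\le L$.
For a $(j-1)$-block $I$, let $I^+$ be the $j$-block containing it.
Since $y\in V_{j-1}$, we have $y_I\in V_{j-1}$.
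Item 2 of Lemma~\ref{lem:linear} gives
\[
  \norm{S_jy-S_{j-1}y}_2
  \le\sum_I\norm{(T_{c(I^+)}-T_{c(I)})\,y_I}_2
  \le m^{-3}\sum_I\norm{y_I}_2\le m^{-5/2}\norm{y}_2 .
\]
We sum over the $L\le m$ levels and add item 3.
Since $m\ge4$,
\[
  \norm{S_0y-\sqrt m\,y}_2\le\bigl(m^{-3/2}+3/m\bigr)\norm{y}_2\le\tfrac12\sqrt m\,\norm{y}_2 .
\]
So $\norm{S_0y}_2\ge\frac12\sqrt m\,\norm{y}_2$ on the $n$-dimensional space $V_L$.
Evaluate the Hilbert--Schmidt norm of $S_0$ first in an orthonormal basis containing a basis of $V_L$, and then in the standard basis.
By item 1,
\[
  \frac{mn}{4}\le\norm{S_0}_{\mathrm{HS}}^2=\sum_{c=1}^m\norm{T_ce_c}_2^2\le m\lambda^2 .
\]
Hence $\lambda\ge\sqrt n/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Its Corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $L\ge1$, with $m=B^L$, choose $\Lambda\ge m^6$ so large that $\psi(t)\ge m$ for all $t>\Lambda/(6\kappa\sqrt m)$.
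By Lemma~\ref{lem:walk}, the resulting space $X_L$ satisfies item 2 with constant $C_0$.

Pick a base point in each $X_L$, and let $X$ be the union of the spaces $X_L$ with all base points identified to one point $o$.
For $a\in X_L$ and $a'\in X_{L'}$ with $L\ne L'$, set $d(a,a')=d(a,o)+d(o,a')$.
Let $\pi_L:X\to X_L$ fix $X_L$ and send all other points to $o$.
Then
\[
  d(a,a')=\sum_L d(\pi_La,\pi_La'),
\]
and at most two terms are nonzero.
By Claim~\ref{clm:l1}, $X$ is isometric to a countable subset of $\ell_1$.
Also, for $0<r\le2$,
\begin{equation}\label{eq:wedge}
  \tfrac12\sum_L d(\pi_La,\pi_La')^r\le d(a,a')^r\le2\sum_L d(\pi_La,\pi_La')^r .
\end{equation}

Let $\Psi_L$ be the embedding of $X_L$ constructed in Lemma~\ref{lem:snowflake}, with $\Psi_L(o)=0$.
By \eqref{eq:wedge} with $r=2\theta$, the map $\bigoplus_L\Psi_L\circ\pi_L$ is the embedding required in item 1.
If $(W_i)$ is a reversible walk in $X$, then $(\pi_LW_i)$ is a reversible walk in $X_L$.
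Summing over $L$ and using \eqref{eq:wedge} with $r=2$ gives item 2 with $C=4C_0$.

For item 3, choose $L$ with $2^L\le n<2^{L+1}$, and regard $V_L$ as a subspace of $\ell_2^n$.
Take $A$ and $f/16$ from Theorem~\ref{thm:lower}.
Since $m=B^L\le n^{\log_2B}$, we have $\log|A|=O(n\log n)$.
Restricting an extension to $X_L$ and projecting it onto $V_L$ does not increase its Lipschitz constant.
This constant is therefore at least $2^{L/2}/32\ge\sqrt n/50$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:conj} and~\ref{cor:finite}]
If $1/p-1/q\ge1/2$, then \eqref{eq:trivial} gives \eqref{eq:conj} with $K=1$.
Otherwise, take $X$ from Theorem~\ref{thm:main} and $Y=\ell_2^n$.
The Markov type $p$ constant of $X$ is finite, and the metric Markov cotype $q$ constant of $Y$ is bounded in $n$.
So \eqref{eq:conj} would give $\sqrt n/50\le Kn^{1/p-1/q}$ with $K$ independent of $n$, which fails for large $n$.

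For Corollary~\ref{cor:finite}, apply item 3 with $n=\lfloor\varepsilon\log k/\log\log k\rfloor$, where $\varepsilon>0$ is a small absolute constant ensuring $|A|\le k$.
An extension with values in $\ell_2$ can be projected onto $\ell_2^n$, so the same lower bound applies to it.
\end{proof}

\paragraph{Generative AI Statement.}
The results and the text of this paper were produced by an AI model.

\appendix

\section{Construction of the nested subspaces}\label{app:subspaces}

We prove Lemma~\ref{lem:subspaces} using Milman's form of Dvoretzky's theorem.

\begin{theorem}[\cite{Mil71}; see also~\cite{MS86}]\label{thm:milman}
There is an absolute constant $c_0\in(0,1)$ with the following property.
Let $V$ be a Euclidean space of dimension $D$ with a second norm $|\cdot|\le\norm{\cdot}_2$, and let $\mu$ be the mean of $|\cdot|$ on the Euclidean unit sphere.
If $1\le k\le c_0\mu^2D$, then with probability at least $1-2\exp(-c_0\mu^2D)$, a uniformly random $k$-dimensional subspace $E\subseteq V$ satisfies $|x|\ge\frac\mu2\norm{x}_2$ for all $x\in E$.
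\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:subspaces}]
On $\R^{B^j}$, let $|x|=B^{-j/2}\norm{x}_1$, so that $|x|\le\norm{x}_2$.
For a subspace $E$, let $\mu(E)\le1$ be the mean of $|\cdot|$ on its Euclidean unit sphere.
The theorem loses a factor of $2$ in the worst direction.
To keep this loss from accumulating, we carry the mean through the induction.

Let $\varepsilon_i=2\exp(-c_0B2^i/16)$.
Choose $B\ge32/c_0$ so large that $\sum_{i\ge0}\varepsilon_i\le1/10$, and put
\[
  \mu_j=\prod_{i<j}(1+2^{-i})^{-1/2}-\sum_{i<j}\varepsilon_i\ \ge\ \frac1e-\frac1{10}\ >\ \frac14 .
\]
We construct the subspaces with the additional property $\mu(E_j)\ge\mu_j$, starting from $E_0=\R$.

Given $E_j$, let $r=2^j$ and $V=E_j^B$.
Let $g=(g_1,\dots,g_B)$ be a standard Gaussian vector in $V$.
The length and the direction of a Gaussian vector are independent, so
\[
  \mu(V)\,\E\norm{g}_2=\E|g|=\frac1{\sqrt B}\sum_{b=1}^B\E|g_b|=\sqrt B\,\mu(E_j)\,\E\norm{g_1}_2 .
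\]
We have $\E\norm{g}_2\le\sqrt{Br}$ and the standard bound $\E\norm{g_1}_2\ge r/\sqrt{r+1}$.
Hence
\[
  \mu(V)\ge(1+2^{-j})^{-1/2}\mu_j\ge\mu_{j+1}+\varepsilon_j>\tfrac14 .
\]

Let $E$ be a uniformly random subspace of $V$ of dimension $2r$.
Call it \emph{good} if $|x|\ge\frac18\norm{x}_2$ on $E$.
Since $2r\le c_0Br/16$, Theorem~\ref{thm:milman} shows that $E$ is good with probability at least $1-\varepsilon_j$.
By rotation invariance $\E\,\mu(E)=\mu(V)$, and $\mu(E)\le1$ always.
Therefore
\[
  \E\bigl[\mu(E)\,\mathbf 1[E\text{ is good}]\bigr]\ge\mu(V)-\varepsilon_j\ge\mu_{j+1}>0 .
\]
So some good $E$ has $\mu(E)\ge\mu_{j+1}$, and we take it as $E_{j+1}$.
\end{proof}

\section{Sums along reversible walks}\label{app:walks}

We recall the proof of Fact~\ref{fact:walk}.
It is the spectral argument behind the Markov type $2$ property of Hilbert space~\cite{Bal92}.

\begin{proof}[Proof of Fact~\ref{fact:walk}]
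Let $W_i=g(Z_i)$, where the chain $(Z_i)$ has transition matrix $P$ and stationary distribution $\pi$.
Write $\omega_i=\omega(W_i,W_{i+1})$ and $b(x)=\E[\omega_0\mid Z_0=x]$.
Reversibility and antisymmetry give $\E[\omega_0\mid Z_1]=-b(Z_1)$.
By the Markov property, $\E\ip{\omega_0}{\omega_i}=-\ip{b}{P^{i-1}b}_\pi$ for $i\ge1$.
Hence, by stationarity,
\[
  \E\,\Bigl\lVert\sum_{i<t}\omega_i\Bigr\rVert^2
  =t\,\E\norm{\omega_0}^2-2\sum_{k=1}^{t-1}\ip{b}{(I+P+\dots+P^{k-1})\,b}_\pi .
\]
The operator $P$ is self-adjoint on $L_2(\pi)$ with spectrum in $[-1,1]$, and $1+\xi+\dots+\xi^{k-1}\ge0$ on this interval.
So every term of the last sum is nonnegative.
\end{proof}

\end{document}
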